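# Stability and persistent non-compactness for Hardy–Sobolev and Yamabe-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension and without energy bounds, exactly when positive solutions of the critical Hardy–Sobolev equation on a closed manifold can blow up. Compactness holds for generic potentials if and only if $n\le6$. For $n\ge7$, every closed manifold carries an open set of potentials for each of which the equation has infinitely many positive solutions, with unbounded energy. This last result also holds for the classical Yamabe-type equation, and it needs no symmetry.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$. Fix $x_0\in M$ and $0\le s<2$, and put $d=d_g(x_0,\cdot)$, $\Delta=-\operatorname{div}\nabla$,
$$m=\frac{n-2}2,\qquad \beta=2-s,\qquad p=1+\frac\beta m,\qquad c_{n,s}=\frac{(n-2)(6-s)}{12(2n-2-s)}.$$
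Let $\mathcal C$ be the set of $h\in C^0(M)$ for which $\Delta+h$ is coercive. For $h\in\mathcal C$ consider
$$\Delta u+hu=d^{-s}u^p,\qquad u>0,\qquad u\in H^1(M)\cap C^0(M).\tag{$E_h$}$$
This is the Hardy–Sobolev equation if $s>0$ and the Yamabe-type equation if $s=0$. The energy of $u$ is $\mathcal E(u)=\int_Md^{-s}u^{p+1}$.

A *blow-up sequence at $h$* is a sequence of solutions $u_k$ of $(E_{h_k})$ with $h_k\to h$ uniformly and $\max u_k\to\infty$. We call $h$ *stable* if there is none. Stability is an open condition, and it implies that the set of solutions is compact.

Put $q_h=h-c_{n,s}\mathrm{Scal}_g$. For $n\ge4$ let $\kappa(h)=q_h(x_0)$. For $n=3$ let $\kappa(h)$ be minus the mass: the normalized Green function of $\Delta+h$ with pole $x_0$ is $G_h=d^{-1}-\kappa(h)+o(1)$. In all dimensions $\kappa(h+\lambda)$ is strictly increasing in the constant $\lambda$; for $n=3$ this follows from the maximum principle.

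### Known results

Let $s>0$. Jaber [10] obtained a solution when $\kappa<0$. Cheikh Ali [2] showed that minimal-energy blow-up forces $\kappa=0$ when $n\geq4$. The two best results on stability are:

- Cheikh Ali and Mazumdar [3] exclude blow-up, for $C^1$-convergent potentials and without energy bounds, if $n\ge4$ and $\kappa<0$, or if $n=3$ and $\kappa\ne0$.
- Cheikh Ali and Robert [4] construct blow-up sequences if $n\ge7$, $h\in C^2$ and $\kappa=0$.

These results leave open the whole region $\kappa>0$ for $n\ge4$, and the threshold $\kappa=0$ for $n\le6$.

For $s=0$, Druet [8] proved stability for smooth potentials with $q_h<0$ everywhere. Fixed equations with positive solutions of unbounded energy are known in symmetric settings such as the round sphere (Chen–Wei–Yan [6], Vétois–Wang [15]; see also Chen–Lin [5] for prescribed scalar curvature). Morabito–Pistoia–Vaira [12] and Premoselli [13] constructed towers of $k$ bubbles, on symmetric and on locally conformally flat manifolds respectively. There $k$ is fixed first, and the perturbation of the potential is then taken small.

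### New results

The standard bubble is
$$U(y)=\alpha(1+|y|^\beta)^{-2m/\beta},\qquad \alpha^{p-1}=(n-s)(n-2).$$
With $S=\mathbb S^{n-1}$, put, whenever finite,
$$a_0=\int_{\mathbb R^n}U^2,\qquad a_1=\int_{\mathbb R^n}|y|^{-s}U^p=2m\alpha|S|,\qquad a_2=\int_{\mathbb R^n}|y|^2U^2.$$
An *infinite tower* is a positive solution of $\Delta u+hu=d^{-s}u^p$ on $M\setminus\{x_0\}$ with
$$0=\liminf_{x\to x_0}d^mu<\limsup_{x\to x_0}d^mu<\infty.$$

**Theorem 1.** *Let $0<s<2$. A potential $h\in\mathcal C$ is unstable if and only if one of the following holds:*

- *(a) $\kappa(h)=0$;*
- *(b) $n=6$, and $(E_h)$ has a solution with $2a_1u(x_0)=a_0\kappa(h)$;*
- *(c) $n\ge7$, $\kappa(h)>0$, and there is an infinite tower.*

*In case (a), blow-up occurs along $h_k=h+\lambda_k$ with constants $\lambda_k\to0$. If $n\le6$, every blow-up sequence has bounded energy. If $n\ge7$ and $\kappa(h)>0$, every blow-up sequence has $\mathcal E(u_k)\to\infty$ and subconverges to an infinite tower.*

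In cases (b) and (c) we claim only uniform convergence of the destabilizing potentials. The next theorem shows that (c) occurs on open sets, where no perturbation of the potential is needed. It includes $s=0$.

**Theorem 2.** *Let $n\ge7$, $0\le s<2$ and $B>0$. There is $A_0=A_0(M,g,x_0,s,B)>0$ with the following property. Let $h_0\in C^2(M)$ satisfy $|h_0|<B$, let the first eigenvalue of $\Delta+h_0$ exceed $1/B$, and suppose*
$$q_{h_0}(x_0)=0,\qquad A:=\tfrac1n\Delta q_{h_0}(x_0)\ge A_0.$$
*If $s=0$, suppose also that $\nabla q_{h_0}(x_0)=0$ and $\frac A2g\le-\nabla^2q_{h_0}(x_0)\le2Ag$.*

*Then $h_0$ has a $C^2$-neighborhood $\mathcal N$ such that, for every $h\in\mathcal N$ with $h(x_0)>h_0(x_0)$ and **every** $k\ge1$, equation $(E_h)$ has a solution $u_k$ that is a tower of $k$ bubbles. It satisfies $k/C\le\mathcal E(u_k)\le Ck$.*

For such $h_0$ and $f(x_0)>0$, each equation with potential $h_0+\varepsilon f$ considered in [4] therefore has infinitely many solutions when $\varepsilon>0$ is small.

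**Corollary 3.** *Let $(M,g)$ and $x_0$ be arbitrary, and let $2\le l<\infty$.*

1. *For $0<s<2$, the stable potentials are dense in $\mathcal C\cap C^l(M)$ if and only if $n\le6$.*
2. *For $n\ge7$, there is a nonempty open subset of $\mathcal C\cap C^l(M)$ on which $\Delta u+hu=u^{\frac{n+2}{n-2}}$ has positive solutions of arbitrarily large energy. If $g$ has positive Yamabe type, the Yamabe potential lies in the $C^{1,\gamma}$-closure of this set for every $\gamma<1$.*

### Tools

We use Pohozaev identities on cylindrical necks, as in [11], and a reduction in weighted sup norms, as in [13, 16]. The scales of our towers are those of [12, 13]. The main point is a weight for which all estimates are uniform in the number of bubbles.

The index $a$ ranges over $\{0\}$ if $s>0$ and over $\{0,\dots,n\}$ if $s=0$. Put $Z_0=-mU-y\cdot\nabla U$ and $Z_a=-\partial_aU$ for $a\ge1$. Besides standard elliptic theory, we use three facts.

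- **(F1)** [9] If $s>0$, the subcritical equation $\Delta v=v^p$ has no positive solution on $\mathbb R^n$.
- **(F2)** [7] If $s>0$, every positive solution of $\Delta v=|y|^{-s}v^p$ that is continuous on $\mathbb R^n$ equals $\delta^{-m}U(\cdot/\delta)$ for some $\delta>0$.
- **(F3)** [1, 14] The kernel of $\Delta-p|y|^{-s}U^{p-1}$ in $D^{1,2}(\mathbb R^n)$ is spanned by the $Z_a$.

Fix $\psi_a\in C_c^\infty(\{3<|y|<4\})$ such that $(\int\psi_aZ_b)$ is the identity matrix. Points near $x_0$ are identified with their normal coordinates. We pass to subsequences freely.

## 2. The equation on the cylinder

In Sections 2, 3 and 5 we assume $s>0$.

Solutions with uniformly bounded potentials satisfy a uniform bound on $d^mu$ (see also [3]). Otherwise, take a maximum point $x_k$ of $d^mu_k$ and rescale by the length $(d^su_k^{1-p})^{1/2}(x_k)=o(d(x_k))$. The limit of $u_k/u_k(x_k)$ contradicts (F1).

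Now let $u>0$ solve the equation on $M\setminus\{x_0\}$ with $d^mu\le\Lambda$ and $|h|\le\Lambda$. Constants may depend on $\Lambda$. For large $t$ and $\vartheta\in S$, put $w(t,\vartheta)=e^{-mt}u(e^{-t}\vartheta)$, and let $\bar w(t)$ be its mean over $S$. The bubble becomes the even function $\Phi(t)=e^{-mt}U(e^{-t})\sim\alpha e^{-m|t|}$. In geodesic polar coordinates,
$$w_{tt}-\Delta_Sw-m^2w+w^p=e^{-2t}\mathcal Bw,$$
$$\mathcal Bw=hw-\big(\tfrac13\mathrm{Ric}_{x_0}(\vartheta,\vartheta)+O(e^{-t})\big)(mw+w_t)+\mathcal D_tw.$$
Here $\mathcal D_t$ is a second-order operator on $S$ that annihilates constants and has uniformly smooth coefficients. The *flat equation* is the one with right side $0$.

Harnack's inequality and elliptic estimates give
$$w\asymp\bar w(t),\qquad \|w\|_{W^{2,2n}}\le C\bar w(t)\qquad\text{on }[t-1,t+1]\times S.\tag{2.1}$$
Harnack's inequality also holds on compact subsets of $M\setminus\{x_0\}$. Limits below are taken in $C^1_{\rm loc}$ and weakly in $W^{2,2n}_{\rm loc}$.

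The Pohozaev function
$$H(t)=\int_S\Big(\tfrac12w_t^2-\tfrac12|\nabla_Sw|^2-\tfrac{m^2}2w^2+\tfrac{w^{p+1}}{p+1}\Big)$$
satisfies
$$H'=e^{-2t}\int_Sw_t\,\mathcal Bw,\qquad \int_t^{t+1}|H'|\le Ce^{-2t}\bar w(t)^2,\qquad |H|\le C\bar w^2.\tag{2.2}$$
Hence $|H(t)|\le Ce^{-2t}$ for bounded solutions and for infinite towers.

Put $y_\pm=\frac12(\bar w\pm\bar w'/m)$.

**Lemma 4.** *There are $\eta_0\in(0,\Phi(0))$ and $T$ such that the following hold for $T\le\sigma\le\tau$.*

1. *$\bar w$ is convex where $t\geq T$ and $\bar w\le\eta_0$. If $\bar w\le\eta_0$ and $\pm\bar w'\ge0$ on $[\sigma,\tau]$, then $y_\pm\asymp\bar w$ there, and*
$$y_\pm(\tau)=y_\pm(\sigma)\exp\Big(\pm m(\tau-\sigma)+O\big(e^{-2\sigma}+\max_{[\sigma,\tau]}\bar w^{p-1}\big)\Big).$$
2. *If $\bar w'(\tau)=0$, then $\bar w(\sigma)\le C\bar w(\tau)e^{m(\tau-\sigma)}$.*
3. *If $\bar w'(\tau)=0$ and $\bar w(\tau)\le\eta_0$, then $H(\tau)<0$. Moreover $H(\tau)\sim-\frac12m^2|S|\,\bar w(\tau)^2$ uniformly as $\tau\to\infty$ and $\bar w(\tau)\to0$.*
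4. *A solution $0<w\le\Lambda$ of the flat equation on $\mathbb R\times S$ with $H\equiv0$ and $\bar w(0)\le\eta_0$ is a translate of $\Phi$.*

*Proof.* Averaging the equation, and integrating $\mathcal D_tw$ by parts, gives
$$\bar w''=(m^2+V)\bar w,\qquad V\le Ce^{-2t},\qquad |V|\le C(e^{-2t}+\bar w^{p-1}).$$
The upper bound on $V$ and Sturm comparison give (2).

Choose $\eta_0,T$ so that $\bar w''\ge(m/2)^2\bar w$ where $t\geq T$ and $\bar w\le\eta_0$. On an interval as in (1), $\bar w$ then decays exponentially away from its larger endpoint. Thus $\int|V|\le C(e^{-2\sigma}+\max\bar w^{p-1})$. Since $y_\pm'=\pm my_\pm\pm V\bar w/(2m)$ and $\bar w\le2y_\pm\le C\bar w$, (1) follows.

If $\tau\to\infty$ and $\bar w(\tau)\to0$, then $w(\tau+\cdot)/\bar w(\tau)$ subconverges to a positive solution of the linear flat equation. This corresponds to a positive harmonic function on $\mathbb R^n\setminus\{0\}$. So the limit is
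$$\gamma e^{mt}+(1-\gamma)e^{-mt},\qquad 0\le\gamma\le1.\tag{2.3}$$
When $\bar w'(\tau)=0$ it is $\cosh mt$. This proves (3), after decreasing $\eta_0$ and increasing $T$.

These arguments apply to the flat equation on all of $\mathbb R$, without the terms $e^{-2t}$. In (4), part (3) shows that $\bar w'\ne0$ wherever $\bar w\le\eta_0$. After reflecting $t$ if necessary, $\bar w$ decreases on $[0,\infty)$, and (1) gives $\bar w\le Ce^{-mt}$ there. The corresponding Euclidean solution is bounded near $0$, hence continuous, and (F2) applies. ∎

For $n\ge5$, let $I,J,K$ be the integrals of $\Phi^2$, $\Phi'^2$, $\Phi^{p+1}$ against $e^{-2t}dt$. Then $a_0=|S|I$ and $\int e^{-2t}\Phi\Phi'=I$. The identity $H=0$ and the equation for $\Phi$ give $J=m^2I-\frac2{p+1}K$ and $K=J+(m^2-2)I$. Eliminating $K$ yields
$$mI+J=3n\,c_{n,s}I.\tag{2.4}$$

## 3. Necessary conditions for blow-up

The next proposition applies to any bubble, however many smaller bubbles lie inside it. The multiplier $c_k$ will be used in Section 5.

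**Proposition 5.** *Let $h_k\to h\in\mathcal C$ uniformly, $\delta_k=e^{-t_k}\to0$ and $c_k\to0$. Let $u_k>0$ be continuous solutions of*
$$\Delta u_k+h_ku_k=d^{-s}u_k^p+c_k\delta_k^{-m-2}\psi_0(\cdot/\delta_k).$$
*Suppose $d^mu_k\le\Lambda$, $w_k(t_k+\cdot)\to\Phi$, and $u_k\to u_\infty$ away from $x_0$. Along a subsequence, one of the following holds.*

**(I)** *$u_\infty=0$, $u_k\le C\delta_k^md^{-2m}$ on $\{d\ge\delta_k\}$, and $c_k=(\gamma\kappa(h)+o(1))\ell_k$ for some $\gamma>0$. Here $\ell_k=\delta_k$, $\delta_k^2t_k$, $\delta_k^2$ for $n=3$, $n=4$, $n\ge5$ respectively.*

**(II)** *There are $b_k\to b\in(0,\infty]$ with $u_k\le C(\delta_k^md^{-2m}+b_k)$ on $\{d\ge\delta_k\}$ and*
$$(1+o(1))c_k+(ma_1+o(1))b_k\delta_k^m=\begin{cases}(a_0\kappa(h)+o(1))\delta_k^2,&n\ge5,\\ O(\delta_k^{2m}t_k),&n=3,4.\end{cases}\tag{3.1}$$
*If $b<\infty$, then $u_\infty$ solves $(E_h)$ and $u_\infty(x_0)=b$. Moreover $b<\infty$ if the bubble is **outermost**, meaning that $\bar w_k\le\eta_0$ on $[T',t_k-T']$ for some fixed $T'$.*

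*Proof.* The extra term is supported in $t_k-2<t<t_k-1$, where $w_k\asymp1$. So (2.1) remains valid, and Lemma 4 applies for $t\le t_k-2$.

Fix $R\ge2$ with $\Phi(-R)<\eta_0$. Let $\tau_k\ge T$ be minimal such that $\bar w_k'\ge0$ on $[\tau_k,t_k-R]$. Then $t_k-\tau_k\to\infty$. By Lemma 4(1), on $[\tau_k,t_k]$,
$$\bar w_k\asymp\delta_k^me^{mt},\qquad\text{and}\qquad y_+(t)\sim\alpha\delta_k^me^{mt}\ \text{ if }t\to\infty,\ t_k-t\to\infty.\tag{3.2}$$
We have $H_k(\infty)=0$, and $Z_0$ corresponds to $\Phi'$ on the cylinder. Integrating $H_k'$ therefore gives, for $t\le t_k-2$,
$$(1+o(1))c_k-H_k(t)=\mathcal I_k(t):=\int_t^\infty e^{-2t'}\int_S\partial_tw_k\,\mathcal Bw_k\,dt'.\tag{3.3}$$
If $n\ge5$, then (2.2) and (3.2) justify dominated convergence around $t_k$. By (2.4),
$$\delta_k^{-2}\mathcal I_k(\tau_k)\to|S|\Big(h(x_0)I-\frac{\mathrm{Scal}_g(x_0)}{3n}(mI+J)\Big)=a_0\kappa(h).\tag{3.4}$$
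If $n=3,4$, the same bounds give $\mathcal I_k(\tau_k)=O(\delta_k^{2m}t_k)$.

*Case 1: $\tau_k$ is bounded.* The pointwise bound in (I) follows from (3.2) and Harnack's inequality, and $H_k(\tau_k)=O(\delta_k^{2m})$. For $n\ge5$, (3.3) and (3.4) give (I).

Let $n=4$. If $t-\tau_k\to\infty$ and $t_k-t\to\infty$, the limit (2.3) at $t$ is increasing on $\mathbb R$, so only its growing mode is present. Each unit interval in this range thus contributes
$$|S|\alpha^2\delta_k^2\big(h(x_0)-\tfrac16\mathrm{Scal}_g(x_0)+o(1)\big)$$
to $\mathcal I_k$. Since $c_{4,s}=\frac16$, this gives (I).

Let $n=3$. Then $\delta_k^{-1/2}u_k$ converges to a solution of $(\Delta+h)v=0$ on $M\setminus\{x_0\}$ with $v\asymp d^{-1}$. So $v=\gamma'G_h$ with $\gamma'>0$. On the cylinder, $G_h$ is $e^{t/2}-\kappa e^{-t/2}+o(e^{-t/2})$ in the $C^1$ sense. Hence
$$\lim_{t\to\infty}\lim_{k\to\infty}H_k(t)/\delta_k=\tfrac12\gamma'^2|S|\kappa(h).$$
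Also $|\mathcal I_k(t)|\le C\delta_ke^{-t}$. Now (3.3) gives (I).

*Case 2: $\tau_k\to\infty$.* Then $\bar w_k'(\tau_k)=0$. Put $b_k=e^{m\tau_k}y_-(\tau_k)$. By Lemma 4(3) and (3.2),
$$-H_k(\tau_k)\sim2m^2|S|\,y_+(\tau_k)y_-(\tau_k)\sim ma_1b_k\delta_k^m.$$
This proves (3.1). Lemma 4(2) and Harnack's inequality give $u_k\le Cb_k$ on $\{d\ge e^{-\tau_k}\}$. Together with (3.2), this is the pointwise bound.

Suppose $b_k\to b<\infty$. Then $\bar w_k\le Ce^{-mt}$ on $[T,\tau_k]$. So $\bar w_k$ is convex and decreasing on $[T',\tau_k]$ for a fixed $T'$, and Lemma 4(1) gives
$$e^{mt}y_-(t)=b_k\exp O(e^{-\beta t})$$
there. The limit $v$ of $u_k/b_k$ is bounded, so it extends to a continuous solution of $\Delta v+hv=b^{p-1}d^{-s}v^p$ on $M$. The last display says that $\bar v-\bar v_t/(2m)\to1$ as $t\to\infty$, whence $v(x_0)=1$. Coercivity forces $b>0$, and $u_\infty=bv$.

Finally, if the bubble is outermost, $\bar w_k$ is again convex and decreasing on some $[T',\tau_k]$. Lemma 4(1) gives $b_k\le Ce^{mT'}$. ∎

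**Proof of necessity and of the energy statements in Theorem 1.** Let $u_k$ be a blow-up sequence. Since $d^mu_k\le C$, its maximum points lie within $C(\max u_k)^{-1/m}$ of $x_0$. Rescaling and using (F2), we find a bubble with $\delta_k^{-m}\asymp\max u_k$. Apply Proposition 5 with $c_k=0$.

Alternative (I) gives $\kappa(h)=0$. In alternative (II), (3.1) gives the following.

- If $n\le5$, then $b_k\to0$, which is impossible.
- If $n=6$, then $b=a_0\kappa(h)/(2a_1)$, so (b) holds.
- If $n\ge7$, then $\kappa(h)\ge0$.

For $n\le6$ we obtain in every case $u_k\le C\big(1+\delta_k^m(\delta_k+d)^{-2m}\big)$, so the energy is bounded.

Now let $n\ge7$ and $\kappa(h)>0$. There is no outermost bubble, because (I) is impossible and (3.1) forces $b=\infty$. We claim that $\bar w_\infty$ takes each value $\eta\in(0,\eta_0]$ at arbitrarily large times.

Suppose instead that $\bar w_\infty\ne\eta$ on $[T',\infty)$. Let $\sigma_k$ be the first time after $T'$ at which $\bar w_k=\eta$. It exists because $\bar w_k(t_k)\to\Phi(0)$ and $\bar w_k(\infty)=0$. Moreover $\sigma_k\to\infty$. Since $|H_k|\le Ce^{-2t}$, Lemma 4(4) shows that $w_k(\sigma_k+\cdot)$ converges to a translate of $\Phi$. As $\Phi(-\infty)=0$, we must have $\bar w_k<\eta$ on $[T',\sigma_k)$. This bubble is outermost, a contradiction.

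Thus $u_\infty$ is an infinite tower. By (2.1) its energy is infinite, so $\mathcal E(u_k)\to\infty$ by Fatou's lemma. ∎

## 4. A linear estimate independent of the number of bubbles

Here $0\le s<2$. Fix $2r_0$ smaller than the injectivity radius, and a smooth nondecreasing function $\chi$ that is the identity on $[0,r_0]$ and constant on $[2r_0,\infty)$. Put
$$U_{\delta,\xi}=\delta^{-m}U\big(\chi(d_g(\xi,\cdot))/\delta\big).$$
An *$\varepsilon$-configuration* is a family $(\delta_j,\xi_j)_{1\le j\le k}$, of any length, with
$$\delta_1+|\xi_1|\le\varepsilon,\qquad\delta_{j+1}\le\varepsilon\delta_j,\qquad|\xi_{j+1}-\xi_j|\le\delta_j,$$
and with all $\xi_j=x_0$ if $s>0$. Write
$$U_j=U_{\delta_j,\xi_j},\qquad W=\sum_jU_j,\qquad\Psi_{j,a}=\delta_j^{-m-2}\psi_a\Big(\frac{\cdot-\xi_j}{\delta_j}\Big),$$
$$r=d_g(\xi_k,\cdot)=e^{-t},\qquad\delta_j=e^{-t_j},\qquad e_j=e^{-m|t-t_j|},\qquad D=\min_j|t-t_j|.$$
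Note that $d^{-s}=r^{-s}$ in all cases. For small $\varepsilon$, uniformly in $k$, we have $r^mU_j\asymp e_j$ and $r^mW\asymp e^{-mD}$, and $\Psi_{j,a}$ is supported in $t_j-2<t<t_j$. The formula for the Laplacian of a radial function gives
$$|R_j|\le C(1+\|h\|_\infty)U_j,\qquad R_j:=(\Delta+h)U_j-d^{-s}U_j^p.\tag{4.1}$$

Fix $0<\mu<m$. A *weight* is a positive function $\omega(t)$ whose logarithm is $\mu$-Lipschitz. Set
$$\|\phi\|=\sup\frac{r^m|\phi|}\omega,\qquad\|f\|'=\sup\frac{r^{m+2}|f|}\omega.$$

**Lemma 6.** *Let $P=\Delta+\tilde h$ have first eigenvalue at least $1/B$, with $|\tilde h|\le B(1+d^{-s})$. There are $\varepsilon,C>0$, depending only on $M,g,x_0,s,\mu,B$, with the following property. For every $\varepsilon$-configuration, every weight and every $f$ with $\|f\|'<\infty$, the problem*
$$P\phi-pd^{-s}W^{p-1}\phi=f+\sum_{j,a}c_{j,a}\Psi_{j,a},\qquad\int_M\phi\,\Psi_{j,a}=0\ \text{ for all }j,a,$$
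*has a unique solution $(\phi,c)$ with $\|\phi\|<\infty$, and*
$$\|\phi\|+\max_{j,a}\frac{|c_{j,a}|}{\omega(t_j)}\le C\|f\|'.\tag{4.2}$$

*Proof.* The potentials are bounded in a Lebesgue space of exponent greater than $n/2$. So the Green function of $P$ is positive and at most $Cd_g(x,y)^{2-n}$. Summing over annuli centered at $\xi_k$ gives
$$r^m|P^{-1}f|\le C\|f\|'\sum_{i\in\mathbb Z}e^{-m|i|}\omega(t+i)\le C\|f\|'\,\omega(t).\tag{4.3}$$
Also, $\mathcal V=pd^{-s}W^{p-1}$ satisfies $r^2\mathcal V\le Ce^{-\beta D}$.

Suppose (4.2) fails. There is then a sequence with $\varepsilon\to0$, $\|f\|'\to0$, and left side of (4.2) equal to $1$. Choose any index $j$ for each term of the sequence. The functions $\delta_j^m\phi(\xi_j+\delta_jy)/\omega(t_j)$ subconverge away from $y_0=\lim(\xi_k-\xi_j)/\delta_j$. The limit satisfies
$$\Delta\hat\phi-p|y|^{-s}U^{p-1}\hat\phi=\sum_a\hat c_a\psi_a,\qquad|\hat\phi|\le C\big(|y-y_0|^{-m-\mu}+|y-y_0|^{-m+\mu}\big),$$
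where $\hat c_a=\lim c_{j,a}/\omega(t_j)$.

Since $m+\mu<n-2$ and $\hat\phi$ vanishes at infinity, $\hat\phi$ is the Newtonian potential of $p|y|^{-s}U^{p-1}\hat\phi+\sum\hat c_a\psi_a$. Iterating this representation gives $|\hat\phi|\le CU$, and then $\hat\phi\in D^{1,2}$. Testing with $Z_a$ gives $\hat c_a=0$. By (F3) and the conditions $\int\hat\phi\psi_a=0$, we get $\hat\phi=0$.

The indices were arbitrary. Hence $\max|c_{j,a}|/\omega(t_j)\to0$, and $r^m\phi/\omega\to0$ uniformly on $\{D\le R\}$ for each $R$. It follows that $\|\mathcal V\phi\|'\to0$. The $\Psi_{j,a}$ have disjoint supports for distinct $j$, so $\|\sum c_{j,a}\Psi_{j,a}\|'\to0$ too. By (4.3), $\|\phi\|\to0$, a contradiction.

For a fixed configuration, $\phi\mapsto P^{-1}(\mathcal V\phi)$ is compact for $\|\cdot\|$, because $r^2\mathcal V\to0$ as $r\to0$. Existence follows from the Fredholm alternative. ∎

Our weights will satisfy $\omega\le Cr^\nu$ near $\xi_k$ for some $\nu>0$. A solution $u$ of the nonlinear problems below then has $d^{-s}|u|^{p-1}\le Cr^{-2+\nu(p-1)}$. Iterating Green's formula shows that $u$ is bounded, hence in $H^1\cap C^0$.

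## 5. Conditions (a), (b) and (c) imply instability

### Cases (a) and (b)

In case (a), put $u_*=0$ and $K=0$. In case (b), let $u_*$ be the given solution, and choose a continuous $K\ge0$, vanishing near $x_0$, such that
$$P=\Delta+h+K-pd^{-s}u_*^{p-1}$$
is coercive. A large constant cut off in a tiny ball will do.

Take one bubble $U_1=U_{\delta,x_0}$ and the weight $\omega=e^{-t/4}$. For a small constant $\lambda$ we solve
$$(\Delta+h+\lambda)u+K(u-u_*)=d^{-s}u_+^p+c\Psi_{1,0},\qquad u=u_*+U_1+\phi.\tag{5.1}$$
This is the problem of Lemma 6 with
$$f(\phi)=d^{-s}\big[u_+^p-u_*^p-U_1^p-p(u_*^{p-1}+U_1^{p-1})\phi\big]-\lambda u-KU_1-R_1.$$
At $\phi=0$, the first term is at most $Cr^{-m-2}\min(r^m,e_1)$. Therefore
$$\|f(0)\|'\le C|\lambda|\|u_*\|_\infty+o(1)\qquad\text{as }\delta\to0.$$
The functions $r^mu_*$ and $r^mU_1$ are bounded, and their minimum tends to $0$ uniformly. So $f$ has an arbitrarily small Lipschitz constant on a small ball, once $\delta$ and $\lambda$ are small. The contraction principle gives a solution, continuous in $\lambda$, with
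$$\|\phi\|+\delta^{-1/4}|c|\le C|\lambda|\|u_*\|_\infty+o(1).$$
On the support of $\Psi_{1,0}$ we have $d^{-s}u_+^p>|c\Psi_{1,0}|$. Thus $u>0$ by the maximum principle.

Fix a small $\lambda\ne0$ and let $\delta\to0$. Proposition 5 applies with the potentials $h+\lambda+K(1-u_*/u)$. The bubble is outermost, since $\bar w\le C(e_1+e^{-t/4})$. We claim that $c$ has the sign of $\lambda$ for small $\delta$.

In case (a), $u_\infty=0$. So (I) holds, and $c$ has the sign of $\kappa(h+\lambda)$, which is that of $\lambda$.

In case (b), $v=u_\infty\neq0$. So (II) holds, and
$$\delta^{-2}c\to a_0(\kappa(h)+\lambda)-2a_1v(x_0)=a_0\lambda-2a_1(v-u_*)(x_0).$$
Moreover,
$$\Big(\Delta+h+K-d^{-s}\frac{v^p-u_*^p}{v-u_*}\Big)(v-u_*)=-\lambda v.$$
This operator differs from $P$ by a potential $O(|\lambda|^{p-1})d^{-2}$, so it is coercive by Hardy's inequality. Hence $\lambda(v-u_*)\le0$, and the claim follows.

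By the intermediate value theorem, $c=0$ along sequences $\delta_k\to0$, $\lambda_k\to0$. The corresponding solutions of (5.1) form a blow-up sequence at $h$. In case (a) the potentials are $h+\lambda_k$.

### Case (c)

We cut off the inner part of an infinite tower $u$. Fix a small $\eta>0$. There are intervals $[\sigma_k,\tau_k]$ with $\sigma_k\to\infty$, on which $\bar w\le\eta$, such that
$$\bar w(\sigma_k)=\eta,\qquad\bar w'(\tau_k)=0,\qquad\bar w(\tau_k)\to0.$$
Put $L_k=\tau_k-\sigma_k$ and $\rho=e^{-\sigma_k}$. Lemma 4(2),(3) and the bound $|H|\le Ce^{-2t}$ give
$$e^{-mL_k}\le C\bar w(\tau_k),\qquad\bar w(\tau_k)^2\le Ce^{-2\tau_k}.\tag{5.2}$$
In particular $L_k\to\infty$.

Let $C_1$ be the Harnack constant in (2.1). For small $\eta$ and large $k$, the function $C_1\eta\rho^{-m}(2-(d/\rho)^\beta)$ is a supersolution on $\{d<\rho\}$ and dominates $u$ on the boundary. Monotone iteration from $0$ gives a bounded positive solution $v$ in this ball with boundary values $u$. Every iterate lies below $u$, since the maximum principle holds in the punctured ball for supersolutions that are bounded below. Thus $z=u-v\ge0$.

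On the annulus $\sigma_k<t<\tau_k$ we have $(\Delta+h-C\eta^{p-1}d^{-2})z\le0$, and $d^{-2m+1/2}$ is a positive supersolution of this operator. Therefore
$$d^mz\le C\bar w(\tau_k)e^{-(m-1/2)(\tau_k-t)}.$$
By (5.2) and elliptic estimates, on $\sigma_k+1\le t\le\sigma_k+2$,
$$d^m(z+d|\nabla z|)\le C\bar w(\tau_k)^2e^{L_k/2}\le C\rho^2e^{-3L_k/2}=o(\rho^2).$$

Use a smooth cutoff on this last annulus to define $u_k$, equal to $u$ outside and to $v$ inside. The error $(\Delta+h)u_k-d^{-s}u_k^p$ is continuous, supported in the annulus, and $o(\rho^{-m})$. There $u_k\asymp\rho^{-m}$. Hence $u_k$ solves $(E_{h_k})$ with $h_k\to h$ uniformly, and $\max u_k\to\infty$. This completes the proof of Theorem 1. ∎

## 6. Towers of every height: proof of Theorem 2

Now $n\ge7$ and $0\le s<2$, so $m>2\ge\beta$ and $p<2$.

We let $h\to h_0$ in $C^2$ with $h(x_0)>h_0(x_0)$. **All constants and all $o(\cdot)$ terms are uniform in $k$, $j$ and the parameters below.** Constants $C$ may depend on $h_0$. Constants $C_*$, and those in $O_*$, depend only on $M,g,x_0,s,B$, once $h$ is close enough to $h_0$.

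### Step 1. Parameters

Write $q=q_h$. If $s>0$, let $x_h=x_0$. If $s=0$, let $x_h$ be the nondegenerate maximum point of $q$ near $x_0$. Then $\kappa:=q(x_h)$ is positive and tends to $0$.

Fix a small $\eta>0$, to be chosen depending only on $n$. Take parameters $|\lambda_j-1|\le\eta$ and $\zeta_j\in\mathbb R^n$ with $|\zeta_j|\le\eta$; if $s>0$, set $\zeta_j=0$. With $\theta_j=\delta_j/\delta_{j-1}$ for $j\ge2$, define
$$\delta_1^2=\lambda_1\frac{a_0\kappa}{a_2A},\qquad\theta_j^m=\lambda_j\frac{a_0\kappa}{m\alpha a_1}\delta_j^2,\qquad\xi_1=x_h+\delta_1\zeta_1,\qquad\xi_j=\xi_{j-1}+\delta_{j-1}\zeta_j.\tag{6.1}$$
Thus $\theta_j^{m-2}\asymp\kappa\delta_{j-1}^2$. Since $m>2$, this is an $o(1)$-configuration, and $\theta_{j+1}\le\theta_j$ for $j\geq2$. Using $\delta_{j-1}^2\le C\kappa$, we get for $j\ge2$
$$\theta_j^m\le\delta_j^2,\qquad\delta_{j-1}^2\le C\theta_j^{(m-2)/2},\qquad\delta_{j-1}\delta_j\le C\theta_j^{m/2},\qquad\delta_j^4+\theta_{j+1}^m\le C\theta_j^{m+2}.\tag{6.2}$$
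Also $\theta_2^m=o(\delta_1^4)$.

Put $\tau_j=\frac12(t_{j-1}+t_j)$. We use the conventions $\tau_1=-\infty$, $\tau_{k+1}=\infty$ and $\theta_1=\theta_{k+1}=e_{k+1}=0$.

### Step 2. The weight and the reduction

On $[t_{j-1},t_j]$ define
$$\omega=\max\{e^{-2t},\ \theta_j^me^{(m-\beta)D}\},\qquad v=e^{-2t}+\theta_j^me^{mD}.$$
Put $\omega=v=\delta_1^2$ for $t<t_1$, and $\omega=v=e^{-2t}$ for $t>t_k$.

Since $\theta_j^m\le\delta_j^2$, the function $\omega$ is continuous and $\omega(t_j)=\delta_j^2$. It is a weight with $\mu=\max(2,m-\beta)<m$, and $\sup\omega=o(1)$. If $t_l$ is the bubble time nearest to $t$, then
$$r^m\sum_{i\ne l}U_i\le C_*v,\qquad\tfrac12e^{-\beta D}v\le\omega\le v,\qquad v\le Ce^{-mD}\ \text{ on }[t_1,t_k].\tag{6.3}$$
For the first bound, note that on $[t_{j-1},t_j]$ the smaller of $e_{j-1},e_j$ equals $\theta_j^me^{mD}$, while $e_{j-2},e_{j+1}\le e^{-2t}$. For the last bound, it suffices to check $e^{-2t}\le Ce^{-mD}$ at the points $t_j$ and $\tau_j$, where it follows from (6.2).

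Let $P=\Delta+h$. We have $0\le W^p-\sum U_i^p\le pW^{p-1}\sum_{i\ne l}U_i$. So (4.1) and (6.3) give
$$\|PW-d^{-s}W^p\|'\le C_*.$$
On bounded sets, the map $\phi\mapsto d^{-s}[(W+\phi)_+^p-W^p-pW^{p-1}\phi]$ has Lipschitz constant $O(\sup\omega^{p-1})=o(1)$ from $\|\cdot\|$ to $\|\cdot\|'$. Lemma 6 and the contraction principle give $u=W+\phi$ with
$$Pu-d^{-s}u_+^p=\sum_{j,a}c_{j,a}\Psi_{j,a},\qquad\|\phi\|\le C_*,\qquad|c_{j,a}|\le C_*\delta_j^2.\tag{6.4}$$
For fixed $h$ and $k$, the multipliers depend continuously on the parameters. Indeed, when the parameters converge, elliptic estimates give a subsequential limit of $(\phi,c)$, and this limit is the unique fixed point for the limiting parameters.

### Step 3. The multipliers

Put $Z_{j,0}=\delta_j\partial_\delta U_j$ and $Z_{j,a}=\delta_j\partial_{\xi^a}U_j$ for $a\ge1$. Define
$$\Lambda_{j,a}=\sum_bc_{j,b}\int_M\Psi_{j,b}Z_{j,a}.$$
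The matrix in this sum tends to the identity. So it suffices to make all $\Lambda_{j,a}$ vanish.

Fix $j$ and $a$, and write $Z=Z_{j,a}$, $\theta=\theta_j$. Let $m'=m$ if $a=0$, and $m'=m+1$ otherwise. In both cases $m'<m+\beta$, since $a\geq1$ occurs only when $\beta=2$. Put
$$T_j=pd^{-s}U_j^{p-1}\sum_{i<j}U_i.$$

**Claim.**
$$\Lambda_{j,a}=\int_MR_jZ-\int_MT_jZ+\begin{cases}O_*(\delta_1^4),&j=1,\\ o(\theta^{m'}),&j\ge2.\end{cases}\tag{6.5}$$

*Proof.* Let $L_j=P-pd^{-s}U_j^{p-1}$. The function $L_jZ$ is the corresponding parameter derivative of $R_j$. Differentiating the radial formula behind (4.1) gives $r^m(|Z|+|L_jZ|)\le C_*z$, where
$$z=e^{-m'(t_j-t)}\ \text{ for }t\le t_j,\qquad z=e^{-m(t-t_j)}\ \text{ for }t\ge t_j.$$
Testing (6.4) with $Z$ shows that the error in (6.5) is exactly
$$\int_M\phi L_jZ+\int_M\Big(\sum_{i\ne j}R_i-\sum_{i\ne j,\,b}c_{i,b}\Psi_{i,b}-N\Big)Z,$$
where
$$N=d^{-s}\Big[u_+^p-\sum_iU_i^p-pU_j^{p-1}\phi\Big]-T_j.$$
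It is thus at most $C_*\int Fz\,dt$, where
$$F(t)=\sup_{r=e^{-t}}r^{m+2}\Big(|\phi|+\sum_{i\ne j}U_i+\sum_{i\ne j,\,b}|c_{i,b}\Psi_{i,b}|+|N|\Big).$$

Put $Y=\theta^me^{m(t_j-t)}$, so that $r^m\sum_{i<j}U_i\le C_*Y$. From (6.3) and (6.4),
$$\begin{aligned}
F&\le C(\omega+e_j^{p-1}Y)&&\text{everywhere},\\
F&\le C(e^{-\beta D}v+e_j^{p-1}Y)&&\text{on }[t_{j-1},\tau_j],\\
F&\le C_*(e^{-2t}v+e_j^{p-2}v^2+Y^p+e_j^{p-1}e_{j+1})&&\text{on }[\tau_j,\tau_{j+1}].
\end{aligned}\tag{6.6}$$
For the third line, expand around $U_j$ using $|(1+x)_+^p-1-px|\le Cx^2$, valid for all real $x$.

*The range $t\ge t_j$.* On $[t_j,\tau_{j+1}]$ we have $z=e_j$, $v=e^{-2t}+e_{j+1}$, $e_{j+1}\le e_j$ and $e_je_{j+1}=\theta_{j+1}^m$. Hence
$$Fz\le C_*(\delta_j^4+\theta^{m+\beta}+\theta_{j+1}^m)e^{-\beta(t-t_j)}.$$
For $t\ge\tau_{j+1}$ we have $Y\le\omega$. Since $\mu<m$, that part contributes at most $C\omega(\tau_{j+1})z(\tau_{j+1})\le C\theta_{j+1}^m$. By (6.2), both contributions have the size asserted in (6.5).

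*The range $t\le t_1$, for $j=1$.* Here $v=\delta_1^2$ and $z\le e_1$. Hence
$$Fz\le C_*\delta_1^4\big(e^{-(m-2)(t_1-t)}+e^{-\beta(t_1-t)}\big),$$
whose integral is $O_*(\delta_1^4)$.

*The range $t\le t_j$, for $j\ge2$.* First,
$$\int_{-\infty}^{\tau_j}e_j^{p-1}Yz\le C\theta^{(m+m'+\beta)/2},\qquad\int_{-\infty}^{t_{j-1}}\omega z\le C(\sup\omega)\theta^{m'}.$$
Both are $o(\theta^{m'})$. On each of $[t_{j-1},\tau_j]$ and $[\tau_j,t_j]$, the remaining majorant of $Fz$ from (6.6) is a sum of exponentials, hence convex. By (6.2), its values at $t_{j-1}$, $\tau_j$, $t_j$ are at most
$$C\theta^{m'+(m-2)/2},\qquad C\theta^{(m+m'+\beta)/2},\qquad C\theta^{m+\beta},$$
respectively. All three exponents exceed $m'$, and both intervals have length $\frac12|\log\theta|$. This proves the claim. ∎

### Step 4. The main terms

The integrals $\int R_jZ_{j,a}$ are the derivatives $\delta\partial_\delta$ and $\delta\partial_{\xi^a}$ of $\mathcal J(U_{\delta,\xi})+\frac12\int qU_{\delta,\xi}^2$, where
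$$\mathcal J(u)=\int_M\Big(\tfrac12|\nabla u|^2+\tfrac12c_{n,s}\mathrm{Scal}_g\,u^2-\frac{d^{-s}u^{p+1}}{p+1}\Big).$$
Use normal coordinates $y$ at $\xi$. The region $|y|>r_0$ contributes $O(\delta^{n-2})$, also after differentiation. The spherical mean of the volume density is $1-\mathrm{Scal}_g(\xi)|y|^2/(6n)+O(|y|^4)$, smoothly in $\xi$. By (2.4),
$$\int_{\mathbb R^n}|y|^2\Big(\tfrac12|\nabla U|^2-\frac{|y|^{-s}U^{p+1}}{p+1}\Big)=|S|(mI+J)=3nc_{n,s}a_0.$$
So the $\delta^2$ term of $\mathcal J(U_{\delta,\xi})$ vanishes, and its derivatives above are $O_*(\delta^4)$.

Next expand $q$ to second order for the scale derivative, and $\nabla q$ to first order for the center derivatives. Odd terms integrate to zero, and we obtain
$$\begin{aligned}
\int_MR_jZ_{j,0}&=a_0q(\xi_j)\delta_j^2-a_2A\delta_j^4+O_*(\delta_j^4),\\
\int_MR_jZ_{j,a}&=\tfrac12a_0\,\partial_aq(\xi_j)\,\delta_j^3+O_*(\delta_j^4)\qquad(a\ge1).
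\end{aligned}\tag{6.7}$$

For $j\ge2$, the integrals $\int T_jZ_{j,a}$ are the same derivatives of $\int d^{-s}U_{\delta,\xi}^pW_{<j}$, with $W_{<j}=\sum_{i<j}U_i$ held fixed. In normal coordinates at $\xi$, the center derivative falls on $W_{<j}$ and on the volume density.

The function $\delta_{j-1}^mW_{<j}$ is bounded, and equals $U(\zeta_j)+o(1)$ within distance $O(\delta_j)$ of $\xi_j$. If $s=0$, the same holds for $\delta_{j-1}^{m+1}\nabla W_{<j}$ and $\nabla U(\zeta_j)$. Since $|y|^{-s}U^p$ is integrable, dominated convergence gives
$$\begin{aligned}
\int_MT_jZ_{j,0}&=\theta_j^m\big(ma_1U(\zeta_j)+o(1)\big),\\
\int_MT_jZ_{j,a}&=\theta_j^{m+1}\big(a_1\partial_aU(\zeta_j)+o(1)\big)\qquad(a\ge1).
\end{aligned}\tag{6.8}$$

### Step 5. Solving the reduced system

If $s>0$, then $q(\xi_j)=\kappa$. If $s=0$, then $|\xi_j-x_h|\le3\eta\delta_1$, so $q(\xi_j)=\kappa(1+O(\eta^2))$. The constants in $O(\eta^2)$, here and below, depend only on $n$. Combining (6.1), (6.2), (6.5), (6.7) and (6.8), we get for all $j$
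$$X_{j,0}:=-\frac{\Lambda_{j,0}}{a_0\kappa\delta_j^2}=\lambda_j-1+O(\eta^2)+O_*(A^{-1})+o(1).$$

If $s=0$, we also need the center equations. Write $\vec\Lambda_j=(\Lambda_{j,a})_{a\ge1}$ and $Q=-A^{-1}\nabla^2q_{h_0}(x_0)$. The eigenvalues of $Q$ lie in $[\frac12,2]$. Since $\nabla U(\zeta)=-2m\alpha\zeta+O(|\zeta|^3)$,
$$\vec X_1:=-\frac{2\vec\Lambda_1}{a_0A\delta_1^4}=Q\zeta_1+O_*(A^{-1})+o(1),$$
$$\vec X_j:=\frac{\vec\Lambda_j}{2m\alpha a_1\theta_j^{m+1}}=\zeta_j+\frac{\delta_{j-1}\nabla q(\xi_j)}{4\lambda_j\kappa}+O(\eta^2)+o(1)\qquad(j\ge2).$$
For $j\ge3$, the gradient term is $O(\delta_{j-1}/\delta_1)=o(1)$. For $j=2$ it equals
$$-\frac{\lambda_1a_0}{4\lambda_2a_2}\,Q(\zeta_1+\zeta_2)+o(1).$$
When $s=0$, a beta integral gives $a_0/a_2=(n-6)/n$. So this term has norm at most $\frac{n-6}n\eta+O(\eta^2)+o(1)$.

Choose $\eta$ small, then $A_0$ large, then the neighborhood $\mathcal N$ small. None of these choices involves $k$. We obtain
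$$(\lambda_j-1)X_{j,0}>0\ \text{ if }|\lambda_j-1|=\eta,\qquad\zeta_j\cdot\vec X_j>0\ \text{ if }|\zeta_j|=\eta.$$
On the boundary of the parameter set, the linear homotopy from $X$ to $(\lambda_j-1,\zeta_j)_j$ therefore never vanishes. By Brouwer degree, $X$ has a zero.

At this zero all multipliers vanish, so $Pu=d^{-s}u_+^p$. We have $r^mu\asymp1$ on each of the $k$ annuli $|t-t_j|\le1$. Hence $u>0$ by the maximum principle, and
$$\mathcal E(u)=\int_M(r^mu)^{p+1}r^{-n}\ge k/C.$$
The upper bound $\mathcal E(u)\le Ck$ follows from $r^mu\le C(e^{-mD}+\omega)$ and (6.3). This proves Theorem 2. ∎

## 7. Proof of Corollary 3

*The case $n\ge7$.* Choose a smooth $h_*\in\mathcal C$ equal to $c_{n,s}\mathrm{Scal}_g$ near $x_0$. One can take $h_*=1$ outside a tiny ball. If $s=0$ and $g$ has positive Yamabe type, take the Yamabe potential itself. Choose $B$ for $h_*$, fix $A\ge A_0$, and put
$$h_0=h_*-\tfrac A2d^2\varphi(d/\rho),$$
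where $\varphi$ is a cutoff equal to $1$ near $0$. For small $\rho$, Theorem 2 applies to $h_0$. Also $h_0\to h_*$ in $C^{1,\gamma}$ as $\rho\to0$. This proves (2) and the failure of density in (1).

*The case $n\le5$.* By Theorem 1, the unstable set is $\{\kappa=0\}$, which is nowhere dense.

*The case $n=6$.* It remains to show that condition (b) defines a meagre set. For positive $u\in C^0(M)$ and $h\in\mathcal C\cap C^l$, consider the smooth map into $C^0(M)\times\mathbb R$
$$\mathcal G(u,h)=\Big(u-(\Delta+1)^{-1}\big(d^{-s}u^p+(1-h)u\big),\ \ 2a_1u(x_0)-a_0\kappa(h)\Big).$$
Its derivative in $u$ is Fredholm of index $-1$, so $D\mathcal G$ has closed range. Suppose a measure $\nu$ and a number $\tau$ annihilate this range. Varying $h$ gives
$$\int_M\dot h\,u\,(\Delta+1)^{-1}\nu=\tau a_0\dot h(x_0)\qquad\text{for all }\dot h\in C^l(M).$$
The left side is integration against an $L^1$ function. Hence $\tau=0$, and then $\nu=0$.

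So $\mathcal G^{-1}(0)$ is a separable Banach manifold, and its projection to $h$ is Fredholm of index $-1$. By the Sard–Smale theorem, the image is meagre. ∎

**Remark.** Condition (c) cannot be reduced to the sign of $\kappa$. On the round sphere with $n\ge7$ and $s>0$, take $h=n(n-2)/4$. Then
$$\kappa(h)=\frac{n(n-2)(n-4)s}{12(2n-2-s)}>0.$$
The function $w=(\sin d)^mu$ solves the flat equation on the conformal cylinder, with $w^p$ multiplied by the strictly monotone factor $(\sin d/d)^s$. The Pohozaev function that includes this factor is therefore strictly monotone. For an infinite tower it would tend to $0$ at both ends, which is impossible. So $h$ is stable. On the sphere, the region $\kappa>0$ thus contains both an open set of stable potentials and an open set of potentials with infinitely many solutions.
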